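\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\silp}{silp}
\DeclareMathOperator{\spli}{spli}
\DeclareMathOperator{\Ggld}{Ggldim}
\newcommand{\kk}{\Bbbk}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FP}{\mathbf{FP}_{\infty}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Injective dimension of Hopf algebras and Hopf Galois extensions}
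\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subseteq B$ be a noetherian faithfully flat $H$-Galois extension, where $A$ is AS Gorenstein and $B$ has a nonzero finite dimensional module. Without any polynomial identity, we show that $\injdim B=\injdim A+\injdim H$, and that $B$ is AS Gorenstein if and only if $H$ is. We then prove that the injective dimension of a Hopf algebra equals its Gorenstein global dimension, and is a monoidal invariant, for every Hopf algebra over a countable field. Over an arbitrary field the same holds for countably generated, pointed, cosemisimple, commutative and cocommutative Hopf algebras. No noetherian or $\FP$ hypothesis is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Brown and Goodearl asked whether every noetherian Hopf algebra is Artin--Schelter (AS) Gorenstein. The question is still open; see the survey \cite{Br}. Wu and Zhang \cite{WZ} answered it for affine PI Hopf algebras, and Zhu \cite[Theorem 0.2]{Zh} extended their theorem to a faithfully flat $H$-Galois extension $A\subseteq B$. Zhu's result says that if $B$ is noetherian affine PI and $A$ is AS Gorenstein, then $B$ is AS Gorenstein. If $H$ is also AS Gorenstein, then the injective dimensions add. Le Meur \cite{LM} had obtained ascent results for smash products, and Chao, Dai and Xu \cite{CDX} have since proved descent from noetherian PI bosonizations.

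Our first result replaces the affine PI hypothesis by a condition which is necessary as well as sufficient; see Theorem \ref{galois} and Corollary \ref{PI}.

\begin{thm}\label{A}
Let $H$ be a Hopf algebra with bijective antipode, and let $A\subseteq B$ be a faithfully flat $H$-Galois extension with $B$ noetherian.
\begin{enumerate}
\item If $A$ and $H$ are AS Gorenstein, then so is $B$.
\item Suppose that $B$ has a nonzero finite dimensional module. If $B$ is AS Gorenstein, then so is $H$. If $A$ is AS Gorenstein, then $\injdim B=\injdim A+\injdim H$, with no assumption on $H$.
\item If $B$ is affine PI, then $H$ is automatically AS Gorenstein, and $B$ is AS Gorenstein if and only if $A$ is.
\end{enumerate}
\end{thm}

Two Hopf algebras are \emph{monoidally Morita--Takeuchi equivalent} if their comodule categories are equivalent as $\kk$-linear monoidal categories. Such an equivalence can change the global dimension \cite[Example 4.11]{Zh}, which led Zhu to the following problem.

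\begin{ques}[{\cite[Question 0.6]{Zh}}]\label{Q}
Do monoidally Morita--Takeuchi equivalent Hopf algebras have the same injective dimension?
\end{ques}

Zhu proved this when both Hopf algebras are AS Gorenstein of type $\FP$. Ren and Zhu \cite{RZ} showed that the Gorenstein global dimension $\Ggld$ is a monoidal invariant, and deduced a positive answer when both are noetherian; see also \cite{Bi}. These results assume bijective antipodes.

The obstacle beyond the noetherian case is that $\Ggld$ bounds the injective dimension of all free modules, whereas Question \ref{Q} concerns the free module of rank one. For general algebras these differ: $\prod_{\N}\kk$ is self-injective, but has free modules that are not injective. We show that Hopf algebras behave better.

Call a Hopf algebra \emph{countably flat} if it is a directed union of Hopf subalgebras of countable dimension over which it is left and right flat. Although Hopf algebras need not be flat over their Hopf subalgebras \cite{Sk}, we prove that \emph{every} Hopf algebra over a countable field is countably flat. Over any field, so are the countably generated, pointed, cosemisimple, commutative and cocommutative ones (Proposition \ref{cflat}).

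\begin{thm}\label{B}
If $H$ is countably flat, then
\[\injdim({}_HH)=\injdim(H_H)=\Ggld H\quad\text{in }\N\cup\{\infty\}.\]
\end{thm}

\begin{thm}\label{C}
Let $H$ and $L$ be monoidally Morita--Takeuchi equivalent Hopf algebras over $\kk$. The left and right injective dimensions of $H$ and $L$ all coincide in each of the following cases:
\begin{enumerate}
\item $\kk$ is countable;
\item $H$ has countable dimension, for instance $H$ is affine;
\item $H$ is countably flat with bijective antipode, for instance pointed, cosemisimple, commutative or cocommutative.
\end{enumerate}
\end{thm}

For a countable Hopf algebra with bijective antipode, Theorem \ref{B} can be assembled from results of Ballas \cite{Ba} and Emmanouil \cite{Em1}. The main point is the passage to arbitrary dimension, which appears to be new even for group algebras. The proof is set-theoretic, but uses no axioms beyond ZFC.

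The next theorem was proved in \cite{RZ} for two noetherian Hopf algebras. As in \cite{Zh}, type $\FP$ is part of the definition of an AS Gorenstein Hopf algebra.

\begin{thm}\label{D}
Let $H$ and $L$ be monoidally Morita--Takeuchi equivalent Hopf algebras with bijective antipodes, over any field. If $H$ is AS Gorenstein of dimension $d$, then so is $L$.
\end{thm}

Two problems are not settled here. Removing the hypothesis on $H$ from Theorem \ref{A}(1) would answer the Brown--Goodearl question, as the case $A=\kk$, $B=H$ shows. Question \ref{Q} remains open outside the cases of Theorem \ref{C}; in any remaining case both $\kk$ and $\dim H$ are uncountable.

Section 1 collects the homological tools. Section 2 gives a criterion for the AS Gorenstein property and proves Theorem \ref{A}. Theorem \ref{B} is proved in Section 3, and Theorems \ref{C} and \ref{D} in Section 4.

\section{Preliminaries}

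We work over a field $\kk$. Modules are left modules unless otherwise stated, noetherian means left and right noetherian, and countable includes finite. We write $\pd$, $\fd$ and $\injdim$ for projective, flat and injective dimension, and $V^*=\Hom_\kk(V,\kk)$. A module is of type $\FP$ if it has a resolution by finitely generated projectives. A Hopf algebra is of type $\FP$ if its trivial module $\kk$ is. The antipode $S$ is not assumed bijective unless we say so. For Hopf algebras and Hopf modules we follow \cite{Mo}.

We repeatedly use the following consequence of Lazard's theorem. An exact functor between module categories that preserves colimits and free modules does not increase $\pd$ or $\fd$.

\subsection{Hopf Galois extensions}

Let $B$ be a right $H$-comodule algebra with coaction $\rho(b)=\sum b_0\otimes b_1$, and let $A=B^{coH}$. The extension $A\subseteq B$ is \emph{$H$-Galois} if
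\[\beta:B\otimes_AB\to B\otimes H,\qquad b'\otimes b\mapsto\sum b'b_0\otimes b_1,\]
is bijective. If $A=\kk$, we call $B$ a \emph{Galois object}. The translation map $\kappa(h)=\beta^{-1}(1\otimes h)=\sum\kappa^1(h)\otimes\kappa^2(h)$ satisfies the standard identities (see \cite[\S1.1]{Zh})
\begin{gather}
\kappa(hh')=\sum\kappa^1(h')\kappa^1(h)\otimes\kappa^2(h)\kappa^2(h'),\qquad \sum\kappa^1(h)\kappa^2(h)=\varepsilon(h),\label{k1}\\
\sum\kappa^1(h)\otimes\rho(\kappa^2(h))=\sum\kappa(h_1)\otimes h_2,\label{k2}\\
\sum\kappa^1(h)_0\otimes\kappa^2(h)\otimes\kappa^1(h)_1=\sum\kappa(h_2)\otimes Sh_1.\label{k3}
\end{gather}
If $S$ is bijective, then $A^{op}\subseteq B^{op}$ is $H^{op}$-Galois, and $B$ is faithfully flat over $A$ on the left if and only if it is so on the right. By Schauenburg's theorem \cite{Sch}, $H$ and $L$ are monoidally Morita--Takeuchi equivalent if and only if an $L$-$H$-biGalois object exists.

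\subsection{The invariants silp and spli}

Following \cite{GG}, let $\silp R$ be the supremum of the injective dimensions of projective $R$-modules, and $\spli R$ the supremum of the projective dimensions of injective $R$-modules. Their maximum is $\Ggld R$ \cite[Theorem 4.1]{Em2}.

\begin{lem}\label{jensen}
If $\silp R\le n$, then every $R$-module of finite flat dimension has projective dimension at most $n$.
\end{lem}
\begin{proof}
If $\pd V=m<\infty$, then $\Ext^m_R(V,F)\neq0$ for some free $F$, so $m\le n$. Thus the finite projective dimensions are bounded. Over such a ring, flat modules have finite projective dimension \cite[Proposition 6]{Je}.
\end{proof}

For an $H$-module $V$, the module $H\otimes V$ with the diagonal action is free. Hence $-\otimes V$ does not increase $\pd$ or $\fd$. For right modules the same holds for $V\otimes-$. If $\kk\subseteq C$, then an injective module $I$ is a summand of $C\otimes I$. Since $\kk$ embeds in an injective module, we obtain
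\begin{equation}\label{spli}
\spli H\le n\iff \kk\text{ embeds in an $H$-module $C$ with }\pd C\le n.
\end{equation}

\begin{lem}\label{transfer}
Let $B$ be a right $H$-Galois object. Then $\kk$ embeds in a right $H$-module of projective dimension at most $n$ if and only if $B$ embeds in a $B$-bimodule of projective dimension at most $n$. The same holds for flat dimension, and for left Galois objects and left modules.
\end{lem}
\begin{proof}
For a right $H$-module $C$, make $B\otimes C$ a bimodule by
\[b'(b\otimes c)b''=\sum b'bb''_0\otimes cb''_1.\]
This functor sends $\kk$ to $B$, and $\beta$ identifies its value at $H$ with the free bimodule $B\otimes B$. This proves one implication.

Conversely, by \eqref{k1}, a bimodule is a right $H$-module under $m\cdot h=\sum\kappa^1(h)m\kappa^2(h)$, and $\kk1\subseteq B$ is a trivial submodule. By \eqref{k2}, the free bimodule $B\otimes B$ with coaction $\id\otimes\rho$ is a Hopf module in $\M^H_H$. It is therefore free over $H$, which proves the other implication. For a left Galois object, pass to $B^{op}$ and $H^{op,cop}$.
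\end{proof}

For bijective antipodes the next proposition is contained in \cite{RZ}. For group algebras, part (2) goes back to \cite{GG}.

\begin{prop}\label{basic}
Let $H$ be any Hopf algebra.
\begin{enumerate}
\item $\spli H=\spli H^{op}$, and this number is invariant under monoidal Morita--Takeuchi equivalence.
\item $\injdim({}_HH)\le\silp H\le\spli H=\Ggld H$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If an $L$-$H$-biGalois object exists, then $\spli L=\spli H^{op}$ by \eqref{spli} and Lemma \ref{transfer}. In particular this applies to $L=B=H$.

(2) Let $\spli H=n<\infty$, and choose a right module $C\supseteq\kk$ with $\pd C\le n$. The bimodule $M=H\otimes C$ above has a projective resolution $Q_\bullet$ of length $n$. This resolution splits as a complex of left modules, since $M$ is left free.

Let $P$ be a projective module. Each $\Hom_H(Q_i,P)$ is a summand of a product of copies of $\Hom_\kk(H,P)$, hence is injective. So $\Hom_H(M,P)$ has injective dimension at most $n$. The bimodule inclusion $H\subseteq M$ splits on the left, so restriction $\Hom_H(M,P)\to P$ is an epimorphism. It splits because $P$ is projective.
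\end{proof}

\subsection{Algebras of countable dimension}

The results of this subsection are close to those of \cite{Ba,Em1}, and are classical for noetherian algebras. We give a direct proof that allows $\kk$ to be uncountable.

\begin{lem}\label{open}
Let $X$ and $Y$ be vector spaces, complete and separated for the topologies given by descending chains of subspaces $(X_r)_{r\in\N}$ and $(Y_r)_{r\in\N}$. Suppose that each $X/X_r$ has countable dimension. Then every continuous linear surjection $f:X\to Y$ is open.
\end{lem}
\begin{proof}
The closure $Z$ of $f(X_r)$ has countable codimension. If $Z$ is not open, there are $r_1<r_2<\cdots$ and $y_i\in Y_{r_i}\setminus(Z+Y_{r_{i+1}})$. Then $(t_i)\mapsto\sum t_iy_i$ embeds $\kk^{\N}$ in $Y/Z$, which is impossible since $\kk^\N$ has uncountable dimension. So $Y_{s(r)}\subseteq\overline{f(X_r)}$ for some $s(r)\ge r$.

Given $y\in Y_{s(r)}$, choose successively $x_i\in X_i$ for $i\ge r$ such that $y-f(x_r+\dots+x_i)\in Y_{s(i+1)}$. Then $y=f(\sum x_i)\in f(X_r)$.
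\end{proof}

\begin{prop}\label{countable}
If the Hopf algebra $H$ has countable dimension or is noetherian, then $\injdim({}_HH)=\spli H$.
\end{prop}
\begin{proof}
Assume $\injdim({}_HH)=n<\infty$. We must show $\spli H\le n$. A cyclic module $V$ has a free resolution $F_\bullet$ with terms of countable rank, and of finite rank in the noetherian case. Give $X^j=\Hom_H(F_j,H)$ the product topology, with $H$ discrete, and let $Z^j$ be the closed subspace of cocycles. For $j\ge n$ the differential $X^j\to Z^{j+1}$ is onto. It is open, by Lemma \ref{open} or by discreteness.

A cocycle from $F_{n+1}$ to a free module involves only countably many coordinates, so it is a sequence in $Z^{n+1}$ tending to zero. By openness it lifts to a sequence in $X^n$ tending to zero, so it is a coboundary. Baer's criterion now gives $\silp H\le n$.

The continuous dual of $X^\bullet$ is $H^*\otimes_HF_\bullet$. A cycle of degree $n+1$ in this complex is a continuous functional on $X^{n+1}$ vanishing on $Z^{n+1}$. By openness it induces a continuous functional on $Z^{n+2}$, and this extends continuously to $X^{n+2}$. So the cycle is a boundary. Thus $\Tor^H_{n+1}(H^*,V)=0$ for all cyclic $V$, and the right module $H^*\supseteq\kk\varepsilon$ has flat dimension at most $n$.

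By Lemma \ref{transfer} with $B=H$, the module $\kk$ also embeds in a left module of flat dimension at most $n$. Now apply Lemma \ref{jensen} and \eqref{spli}.
\end{proof}

\section{AS Gorenstein Hopf Galois extensions without a polynomial identity}

In this section all antipodes are bijective. For noetherian Hopf algebras this is automatic \cite{Sci}.

\subsection{A criterion for Hopf algebras}

We use the definitions of \cite[\S2.1]{Zh}.

\begin{defn}
A noetherian algebra $R$ is \emph{AS Gorenstein} of dimension $d$ if the following holds on each side: $\injdim R=d<\infty$, and for every finite dimensional module $V$, the space $\Ext^i(V,R)$ is zero for $i\neq d$ and finite dimensional for $i=d$.

A Hopf algebra $H$ is \emph{AS Gorenstein} of dimension $d$ if it is of type $\FP$, has injective dimension $d<\infty$, and $\Ext^*_H(\kk,H)$ is one-dimensional and lies in degree $d$.
\end{defn}

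The two notions agree for noetherian Hopf algebras \cite[Lemma 2.4]{Zh}. The antipode makes the second one left-right symmetric.

Suppose that $R_R$ has a bounded injective resolution $J$. Let $P_\bullet\to V$ be a resolution by finitely generated projective $R$-modules, and put $P^\vee=\Hom_R(P_\bullet,R)$. We have the usual biduality
\begin{equation}\label{bidual}
\Hom_{R^{op}}(P^\vee,J)\cong J\otimes_RP_\bullet\simeq V.
\end{equation}
In particular, $\Ext^*_R(V,R)\neq0$ if $V\neq0$.

The next theorem is a Hopf algebra analogue of Farrell's criterion for Poincar\'e duality groups \cite{Fa}. Unlike \cite[Lemma 3.2]{BZ}, it does not assume finite injective dimension.

\begin{thm}\label{criterion}
Let $H$ be of type $\FP$. Suppose that $\Ext^i_H(\kk,H)=0$ for $i<d$, and that the right module $E=\Ext^d_H(\kk,H)$ has a nonzero finite dimensional submodule $W$. Then $H$ is AS Gorenstein of dimension $d$, and $\spli H=d$.

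In particular, $H$ is AS Gorenstein if and only if $\Ext^*_H(\kk,H)$ is nonzero and finite dimensional.
\end{thm}
\begin{proof}
Take $P_\bullet\to\kk$ as above, and let $C$ be the cokernel of $P_{d-1}^\vee\to P_d^\vee$. The vanishing hypothesis gives $\pd C\le d$, and $W\subseteq E\subseteq C$. Hence
\[\kk\hookrightarrow\End_\kk(W)\cong W^*\otimes W\subseteq W^*\otimes C,\qquad \pd(W^*\otimes C)\le d.\]
By \eqref{spli} and Proposition \ref{basic}, $\injdim H\le\spli H\le d$. Equality holds since $E\ne0$, and $E$ is the only cohomology of $P^\vee$. Then \eqref{bidual} shows that $\Ext^d_{H^{op}}(E,H)$ is one-dimensional.

As $\injdim H=d$, this space maps onto
\[\Ext^d_{H^{op}}(W,H)\cong\Ext^d_{H^{op}}(\kk,W^*\otimes H).\]
The latter has dimension $\dim W\cdot\dim E$, because $W^*\otimes H$ is free of rank $\dim W$ and $S$ exchanges the two sides. So $\dim E=1$.
\end{proof}

\subsection{A K\"unneth formula and a bound on the injective dimension}

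Let $A\subseteq B$ be a faithfully flat $H$-Galois extension. For a right $B$-module $M$ and a right $H$-module $V$, the coaction makes $M\otimes V$ a right $B$-module. The map $\beta$ gives $M\otimes_AB\cong M\otimes H$, and clearly $M\otimes V\cong V\otimes_H(M\otimes H)$. Therefore
\begin{equation}\label{adj}
\Hom_{B^{op}}(M\otimes V,N)\cong\Hom_{H^{op}}(V,\Hom_{A^{op}}(M,N)),
\end{equation}
where $(f\cdot h)(m)=\sum f(m\kappa^1(h))\kappa^2(h)$. If $N$ is injective over $B$, then it is injective over $A$, and $\Hom_{A^{op}}(M,N)$ is injective over $H$ by \eqref{adj}. We obtain the following form of Stefan's spectral sequence (compare \cite[Lemma 1.6]{Zh}):
\begin{equation}\label{ss}
\Ext^p_{H^{op}}(V,\Ext^q_{A^{op}}(M,N))\Longrightarrow\Ext^{p+q}_{B^{op}}(M\otimes V,N).
\end{equation}

\begin{lem}\label{kunneth}
Let $U$ be a right $B$-module of type $\FP$ over $A$, and let $V$ be a right $H$-module of type $\FP$. As graded vector spaces,
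\[\Ext^*_{B^{op}}(U\otimes V,B)\cong\Ext^*_{A^{op}}(U,A)\otimes\Ext^*_{H^{op}}(V,H).\]
\end{lem}
\begin{proof}
Let $J$ be an injective resolution of $B_B$. Then $X=\Hom_{A^{op}}(U,J)$ is a bounded below complex of injective right $H$-modules. By \cite[Lemma 2.8]{Zh}, its cohomology modules
\[\Ext^q_{A^{op}}(U,B)\cong\Ext^q_{A^{op}}(U,A)\otimes H\]
are free. Lifting them to cocycles gives a quasi-isomorphism $\bigoplus_q\mathrm H^q(X)[-q]\to X$. Now use \eqref{adj} and the fact that $\Ext^*_{H^{op}}(V,-)$ commutes with direct sums.
\end{proof}

\begin{lem}\label{bound}
If $A$ is noetherian, then
\[\injdim(A_A)\le\injdim(B_B)\le\injdim(A_A)+\spli H.\]
\end{lem}
\begin{proof}
For finitely generated $X_A$, flatness gives $\Ext^i_{A^{op}}(X,B)\cong B\otimes_A\Ext^i_{A^{op}}(X,A)$. By faithful flatness, $\injdim(A_A)=\injdim(B_A)\le\injdim(B_B)$.

Choose a right $H$-module $C\supseteq\kk$ with $\pd C\le\spli H$. The exact endofunctor $-\otimes C$ of right $B$-modules has the exact right adjoint $\Hom_\kk(C,-)$, with action $(fb)(c)=\sum f(cS^{-1}b_1)b_0$. Hence
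\[\Ext^i_{B^{op}}(M,\Hom_\kk(C,B))\cong\Ext^i_{B^{op}}(M\otimes C,B).\]
By \eqref{ss}, this vanishes for $i>\injdim(B_A)+\pd C$. Restriction to $\kk\subseteq C$ is a $B$-linear surjection $\Hom_\kk(C,B)\to B$, so $B$ is a summand of $\Hom_\kk(C,B)$. The upper bound follows.
\end{proof}

\subsection{Ascent and descent}

\begin{thm}\label{galois}
Let $A\subseteq B$ be a faithfully flat $H$-Galois extension with $B$ noetherian.
\begin{enumerate}
\item If $A$ and $H$ are AS Gorenstein, then so is $B$.
\end{enumerate}
Suppose further that $B$ has a nonzero finite dimensional module. Then:
\begin{enumerate}
\setcounter{enumi}{1}
\item $H$ is noetherian, and it is AS Gorenstein if $B$ is.
\item If $A$ is AS Gorenstein, then $\injdim B=\injdim A+\injdim H$ in $\N\cup\{\infty\}$.
\end{enumerate}
\end{thm}
\begin{proof}
By faithful flatness $A$ is noetherian. We argue with right modules; the left-hand statements follow from $A^{op}\subseteq B^{op}$. Let $U$ denote any nonzero finite dimensional right $B$-module. If $A$ is AS Gorenstein of dimension $a$, then $\Ext^*_{A^{op}}(U,A)$ is finite dimensional and concentrated in degree $a$. It is nonzero by \eqref{bidual}.

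(1) Let $H$ have dimension $d$. Theorem \ref{criterion} and Lemma \ref{bound} give $\injdim(B_B)\le a+d$. If no $U$ exists, nothing more is required. Otherwise Lemma \ref{kunneth} with $V=\kk$ shows that $\Ext^*_{B^{op}}(U,B)$ is nonzero, finite dimensional and concentrated in degree $a+d$. So $B$ is AS Gorenstein of dimension $a+d$.

(2) The map $I\mapsto U\otimes I$ embeds the lattice of right ideals of $H$ in the submodule lattice of the noetherian $B$-module $U\otimes H\cong U\otimes_AB$. So $H$ is noetherian. If $B$ is AS Gorenstein, then $\Ext^*_{B^{op}}(U,B)$ is nonzero and finite dimensional. By Lemma \ref{kunneth}, so is $\Ext^*_{H^{op}}(\kk,H)$, and Theorem \ref{criterion} applies.

(3) The inequality $\le$ follows from Lemma \ref{bound} and Proposition \ref{countable}. If $V$ is cyclic and $\Ext^p_{H^{op}}(V,H)\ne0$, then $\Ext^{a+p}_{B^{op}}(U\otimes V,B)\neq0$ by Lemma \ref{kunneth}. This gives the reverse inequality.
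\end{proof}

\begin{ex}
Part (3) needs a finite dimensional module. In characteristic zero, the first Weyl algebra is a faithfully flat $\kk[y]$-Galois extension of $\kk[x]$, and all three algebras have injective dimension one.
\end{ex}

\begin{cor}\label{PI}
Let $A\subseteq B$ be a faithfully flat $H$-Galois extension, with $B$ a nonzero noetherian affine PI algebra. Then $H$ is noetherian affine PI and AS Gorenstein. Moreover, $B$ is AS Gorenstein if and only if $A$ is.
\end{cor}
\begin{proof}
We use standard facts on PI rings from \cite[Chapter 13]{MR}. A simple right $B$-module $U$ has finite dimension $r$, so $H$ is noetherian. The action on $U$ and the coaction give an algebra map $B\to M_r(H)$, and $M_r(H)\cong(U\otimes H)^r$ is a finitely generated right $B$-module. So $M_r(H)$, and hence $H$, is affine. Also $H$ embeds in $\End_{B^{op}}(U\otimes H)$, which is a quotient of a subalgebra of $M_r(B)$. Thus $H$ is PI, and it is AS Gorenstein by \cite{WZ}. Ascent now follows from Theorem \ref{galois}.

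Suppose that $B$ is AS Gorenstein, and put $a=\injdim B-\injdim H$. By Lemma \ref{bound}, $A$ has finite injective dimension on both sides. Put $m=\injdim(A_A)$ and $T^i=\Ext^i_{A^{op}}(-,A)$. By Lemma \ref{kunneth}, $T^*(U)$ is finite dimensional and concentrated in degree $a$ for every finite dimensional right $B$-module $U$.

A simple right $A$-module $X$ embeds in a simple quotient of $X\otimes_AB$, so it is finite dimensional. Applying the same argument to $X^*$ shows that $X$ is also a quotient of a finite dimensional $B$-module. Let $j$ be least such that $T^j$ is nonzero on some simple module. On finite dimensional modules, $T^j$ turns surjections into injections. Hence $j=a$, and $T^a(X)$ is finite dimensional for all simple $X$. The functor $T^m$ turns injections into surjections. So $m=a$, and the proof is complete, provided that $T^m$ is nonzero on some simple module.

To see that it is, choose an ideal $\mathfrak p$ maximal such that $T^m$ is nonzero on some finitely generated $A/\mathfrak p$-module. It is prime, since a module killed by $IJ$ is an extension of modules killed by $I$ and by $J$. Finitely generated torsion $A/\mathfrak p$-modules are unfaithful, and finitely generated torsion-free ones embed in free modules of finite rank. Hence $E=T^m(A/\mathfrak p)\ne0$.

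By maximality of $\mathfrak p$, and since $T^{m+1}=0$, each nonzero central element of $A/\mathfrak p$ acts bijectively on $E$. These operators commute with the left action of $A$, for which $E$ is finitely generated. Let $\mathfrak m$ be the annihilator of a simple quotient of $E$. Then the fraction field of the centre of $A/\mathfrak p$ acts on the nonzero finite dimensional space $E/\mathfrak mE$. So this field is finite over $\kk$, and $A/\mathfrak p$ is finite dimensional by Posner's theorem. One of its composition factors is the required simple module.
\end{proof}

\begin{cor}
Let $B$ be a noetherian Hopf algebra, faithfully flat over a normal Hopf subalgebra $A$. Then $B$ is AS Gorenstein if and only if both $A$ and $B/A^+B$ are.
\end{cor}
\begin{proof}
The extension $A\subseteq B$ is $B/A^+B$-Galois (see \cite[\S3.4]{Mo}). Apply Lemma \ref{kunneth} with $U=V=\kk$, and then Theorem \ref{criterion}.
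\end{proof}

\section{Injective dimension of countably flat Hopf algebras}

In this section the antipode is arbitrary.

\subsection{Flat Hopf subalgebras}

We call a Hopf subalgebra $K\subseteq H$ \emph{flat} if $H$ is flat as a left and as a right $K$-module. A directed union of flat Hopf subalgebras is flat, because $\Tor$ commutes with directed unions of rings.

Let ${}^H_K\M$ be the category of left $K$-modules $X$ with a left $H$-coaction $x\mapsto\sum x_{-1}\otimes x_0$ that sends $ax$ to $\sum a_1x_{-1}\otimes a_2x_0$. It contains $H$ and $H/K$. It also contains $K\otimes V$ for any left $H$-comodule $V$, with action on the first factor and diagonal coaction. The next lemma is essentially due to Masuoka and Wigner \cite{MW}. We include a proof that does not use $S^{-1}$.

\begin{lem}\label{hopfmod}
Let $K\subseteq H$ be flat. As a $K$-module, every $X\in{}^H_K\M$ is a direct sum of finitely generated projective generators. In particular $H\cong K\oplus H/K$. The same holds on the right, and $K$ is flat in every intermediate Hopf subalgebra.
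\end{lem}
\begin{proof}
The map $h\otimes x\mapsto\sum x_{-1}h\otimes x_0$ has inverse $h\otimes x\mapsto\sum S(x_{-1})h\otimes x_0$. It is an isomorphism of $K$-modules
\begin{equation}\label{untwist}
X^{(\dim H)}\cong H\otimes X,
\end{equation}
where the right side has the diagonal action. That side is flat because ${}_KH$ is, so $X$ is flat. By symmetry $H/K$ is flat on both sides, so $H$ is faithfully flat over $K$.

Suppose that $X=KV$ for a finite dimensional subcomodule $V$, and let $Z$ be the kernel of $K\otimes V\to X$. Then $H\otimes_KZ$ is a subobject of $H\otimes V$ in ${}^H_H\M$. By the fundamental theorem of Hopf modules it is a summand, hence finitely generated. By faithful flatness $Z$ is finitely generated. So $X$ is finitely presented and flat, hence projective.

An arbitrary $X$ has a continuous well-ordered filtration whose factors are nonzero objects of this kind, so it is their direct sum as a $K$-module. In particular $H/K$ is projective and $K$ is a summand of $H$. Then \eqref{untwist} shows that the free module $K\otimes X$ is a summand of $X^{(\dim H)}$. So every nonzero object is a generator.

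For the right-hand version, pass to $H^{op,cop}$. An intermediate Hopf subalgebra is a Hopf module on each side, which gives the last assertion.
\end{proof}

\begin{lem}\label{room}
Suppose that $\lambda=\dim H$ is regular and uncountable, and let $K$ be a flat Hopf subalgebra with $\dim K<\lambda$. For every projective $K$-module $P$ with at most $\lambda$ generators, there are $K$-linear maps
\[u:P\to H^{\N},\qquad v:H^{\N}\to P\]
such that $vu=\id_P$ and $v(K^{\N})=0$.
\end{lem}
\begin{proof}
By Lemma \ref{hopfmod} and a dimension count, $H/K$ is a direct sum of $\lambda$ generators $X_i$. For each $i$, the module $K$ is a summand of some finite power $X_i^{m_i}$. One value $m$ occurs for $\lambda$ indices. So $K^{(\lambda)}$, and hence $P$, is a summand of $(H/K)^m$. The projection $H^{\N}\to(H/K)^m$ splits and kills $K^{\N}$.
\end{proof}

\begin{prop}\label{cflat}
A Hopf algebra $H$ is countably flat in each of the following cases:
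\begin{enumerate}
\item $H$ has countable dimension;
\item $H$ is pointed, cosemisimple, commutative or cocommutative;
\item $\kk$ is countable, or more generally $H$ is defined over a countable subfield of $\kk$.
\end{enumerate}
\end{prop}
\begin{proof}
Case (1) is trivial. Any countable subset of $H$ lies in a Hopf subalgebra of countable dimension. In case (2) all Hopf subalgebras are flat, by \cite{Ra}, \cite{Ch} and \cite{Ta}.

For (3) we may assume that $\kk$ is countable, since flatness is preserved by extension of scalars. Call a finite matrix $P$ \emph{regular} over a ring if $PQP=P$ for some matrix $Q$ over that ring. Start with a countable subset of $H$ and alternate two operations. The first passes to a countable Hopf subalgebra containing the given set. The second adjoins the entries of one such $Q$ for each matrix over that subalgebra which is regular over $H$. After countably many steps, the union is a countable Hopf subalgebra $K$ such that every matrix over $K$ which is regular over $H$ is regular over $K$. It suffices to show that $K$ is flat.

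Let $P:K\otimes U\to K\otimes V$ be a morphism in ${}^H_K\M$, with $U$ and $V$ finite dimensional comodules. Then $H\otimes_KP$ is a morphism in ${}^H_H\M$, which is equivalent to the category of vector spaces. So the matrix of $P$ is regular over $H$, hence over $K$. Thus $\operatorname{coker}P$ is a projective $K$-module.

Now let $V\subseteq H$ be a finite dimensional left coideal. The kernel of $K\otimes V\to KV$ is the union of its finite dimensional subcomodules $U$. So $KV$ is a direct limit of cokernels as above, and is flat. Hence $H=\bigcup_VKV$ is left flat over $K$. Right flatness follows symmetrically.
\end{proof}

\subsection{Injective dimension equals Gorenstein global dimension}

We need Shelah's singular compactness theorem. The following is \cite[Theorem 1.4]{Ek}, with ``free'' taken to mean a direct sum of countably generated projective modules. By Kaplansky's theorem this is the same as projective.

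\begin{thm}[Shelah]\label{shelah}
Let $\lambda$ be a singular cardinal and $M$ a module with $\lambda$ generators. Suppose that for each regular uncountable $\mu<\lambda$ there is a family $\mathcal S_\mu\ni0$ of projective submodules, each with fewer than $\mu$ generators, such that:
\begin{enumerate}
\item every subset of $M$ of cardinality less than $\mu$ lies in a member of $\mathcal S_\mu$;
\item $\mathcal S_\mu$ is closed under unions of well-ordered chains of length less than $\mu$.
\end{enumerate}
Then $M$ is projective.
\end{thm}

At regular cardinals we build a non-split extension along a stationary set, as is customary for almost free modules \cite{EM}. Lemma \ref{room} is what allows us to do this with coefficients in $H^\N$, and without a prediction principle.

\begin{thm}\label{main}
If $H$ is countably flat, then
\[\injdim({}_HH)=\injdim(H_H)=\silp H=\spli H=\Ggld H.\]
\end{thm}
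\begin{proof}
The Hopf algebra $H^{op,cop}$ is also countably flat. By Proposition \ref{basic} it therefore suffices to prove that $\injdim({}_HH)=n<\infty$ implies $\spli H\le n$. We use induction on $\lambda=\dim H$. By Proposition \ref{countable} we may assume that $\lambda$ is uncountable.

\smallskip
\emph{Step 1: a system of subalgebras.}
Fix a basis $(h_\xi)_{\xi<\lambda}$ of $H$. By recursion on $|\sigma|$, choose for each finite $\sigma\subseteq\lambda$ a flat Hopf subalgebra $K_\sigma$ of countable dimension, containing $h_\xi$ for $\xi\in\sigma$ and $K_\tau$ for $\tau\subsetneq\sigma$. For $Y\subseteq\lambda$, let $K_Y$ be the union of the $K_\sigma$ with $\sigma\subseteq Y$. Then $K_Y$ is flat in $H$, and $\dim K_Y\le|Y|+\aleph_0$. It is countably flat by Lemma \ref{hopfmod}.

Injective $H$-modules are injective over $K_Y$ by flatness, and $K_Y$ is a summand of $H$. So $K_Y$ has left injective dimension at most $n$. By induction,
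\begin{equation}\label{ind}
\silp K_Y\le\spli K_Y\le n\qquad\text{whenever }|Y|<\lambda.
\end{equation}
If $n=0$, then $\kk$ embeds in a free $K_\omega$-module, so $K_\omega$ has a nonzero left integral. This forces $\dim K_\omega<\infty$ \cite{Sw}, which is false. Hence $n\ge1$.

\smallskip
\emph{Step 2: a system of modules.}
Let $I$ be an injective $H$-module containing $\kk$. By \eqref{ind}, and since $n\geq 1$, it has a free resolution of length $n$ over $K_\sigma$. Any countable subset of $I$ then lies in a $K_\sigma$-submodule of countable dimension and of projective dimension at most $n$. Indeed, enlarge countable subsets of the bases of the resolution countably many times, so that they span a subcomplex which resolves its own image in $I$.

By recursion choose such a $K_\sigma$-submodule $C_\sigma$ containing $\kk$ and all $C_\tau$ with $\tau\subsetneq\sigma$. Put $C_Y=\bigcup_{\sigma\subseteq Y}C_\sigma$. Then
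\[\Tor^{K_Y}_{n+1}(-,C_Y)=\varinjlim_{\sigma\subseteq Y}\Tor^{K_\sigma}_{n+1}(-,C_\sigma)=0.\]
By \eqref{ind} and Lemma \ref{jensen}, $\pd_{K_Y}C_Y\le n$ whenever $|Y|<\lambda$.

Let $M_Y\subseteq K_Y^{\otimes n}\otimes C_Y$ be the $n$-th syzygy in the bar resolution of $C_Y$ over $K_Y$, and put $M=M_\lambda$. The $M_Y$ are subspaces of $M$ of dimension at most $|Y|+\aleph_0$, and $Y\mapsto M_Y$ preserves directed unions. For $|Y|<\lambda$, the $K_Y$-module $M_Y$ is projective. Since $M_Y$ lies in the free module $K_Y\otimes(H^{\otimes(n-1)}\otimes C_\lambda)$, flatness gives
\begin{equation}\label{induce}
K_{Y'}\otimes_{K_Y}M_Y\cong K_{Y'}M_Y\subseteq M\qquad(Y\subseteq Y'\subseteq\lambda).
\end{equation}
In particular, $N_Y=HM_Y$ is a projective $H$-module for $|Y|<\lambda$.

We shall show that $M$ is projective. Then $\pd_HC_\lambda\le n$, and \eqref{spli} completes the proof.

\smallskip
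\emph{Step 3: $\lambda$ is singular.}
Apply Theorem \ref{shelah} to $M\oplus H^{(\lambda)}$, with
\[\mathcal S_\mu=\{0\}\cup\{N_Y\oplus H^{(Y)}:\ |Y|<\mu\}.\]
The second summand ensures that a chain in $\mathcal S_\mu$ comes from a chain of sets $Y$. So both conditions hold, and $M$ is projective.

\smallskip
\emph{Step 4: $\lambda$ is regular.}
Regard each ordinal $\alpha<\lambda$ as a subset of $\lambda$. Then $(N_\alpha)$ is a continuous chain of projective modules with union $M$. Let
\[E=\{\alpha<\lambda:\ N_\alpha\text{ is not a summand of }N_\delta\text{ for some }\delta\text{ with }\alpha<\delta<\lambda\}.\]
If some closed unbounded set misses $E$, then the chain indexed by that set splits at every step, and $M$ is projective. We assume that $E$ is stationary and derive a contradiction.

Choose a closed unbounded $D\subseteq\lambda$ such that $N_\alpha$ is not a summand of $N_{\alpha'}$ for any $\alpha\in D\cap E$. Here $\alpha'$ denotes the successor of $\alpha$ in $D$. Put $T=H^{\N}$ and $T_\gamma=K_\gamma^{\N}$. Since $\lambda$ is regular and uncountable, every subspace of $T$ of dimension less than $\lambda$ lies in some $T_\gamma$ with $\gamma<\lambda$.

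We construct compatible $H$-module structures on the vector spaces $G_\alpha=T\oplus N_\alpha$, for $\alpha\in D$, such that
\[0\to T\to G_\alpha\to N_\alpha\to0\]
is an exact sequence of $H$-modules. Begin with the direct sum, and take unions at limit stages. Suppose that $G_\alpha$ is given. As $N_\alpha$ is projective, there is a $\kk$-linear map $\varphi_\alpha:N_\alpha\to T$ such that $x\mapsto(\varphi_\alpha(x),x)$ is $H$-linear.

If $\alpha\notin E$, put $u_\alpha=0$. If $\alpha\in E$, choose $\gamma=\gamma(\alpha)$ with $\alpha'\le\gamma<\lambda$ and $\varphi_\alpha(M_\alpha)\subseteq T_\gamma$. The $K_\gamma$-module $K_\gamma M_\alpha$ is projective by \eqref{induce}. So Lemma \ref{room} provides $K_\gamma$-linear maps
\[u_\alpha:K_\gamma M_\alpha\to T,\qquad v_\alpha:T\to K_\gamma M_\alpha,\qquad v_\alpha u_\alpha=\id,\quad v_\alpha(T_\gamma)=0.\]
By \eqref{induce}, $u_\alpha$ extends to an $H$-linear map $N_\alpha\to T$.

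In both cases, $x\mapsto(\varphi_\alpha(x)-u_\alpha(x),x)$ is an $H$-linear section of $G_\alpha\to N_\alpha$. Extend $\varphi_\alpha-u_\alpha$ to a $\kk$-linear map $\psi_\alpha:N_{\alpha'}\to T$. Give $G_{\alpha'}$ the unique module structure for which the inclusion of $T$ and the map $x\mapsto(\psi_\alpha(x),x)$ are $H$-linear. It extends the structure on $G_\alpha$, which completes the recursion.

The union of the $G_\alpha$ is an extension of $M$ by $T$. It splits, because
\[\Ext^1_H(M,T)\cong\Ext^{n+1}_H(C_\lambda,H)^{\N}=0.\]
Let $x\mapsto(\varphi(x),x)$ be a splitting. The set of $\alpha$ with $\varphi(M_\alpha)\subseteq T_\alpha$ is closed and unbounded, since the chain $(M_\alpha)$ is continuous and $\dim M_\alpha<\lambda$. So this set contains some $\alpha\in D\cap E$. Put $\gamma=\gamma(\alpha)$.

The map $g=\varphi-\psi_\alpha:N_{\alpha'}\to T$ is a difference of two sections, so it is $H$-linear. For $x\in M_\alpha$, both $\varphi(x)$ and $\varphi_\alpha(x)$ lie in $T_\gamma$. Hence
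\[v_\alpha g(x)=v_\alpha\big(\varphi(x)-\varphi_\alpha(x)+u_\alpha(x)\big)=x.\]
Thus $v_\alpha g$ restricts to a $K_\gamma$-linear retraction $K_\gamma M_{\alpha'}\to K_\gamma M_\alpha$. Applying $H\otimes_{K_\gamma}-$ and using \eqref{induce}, we find that $N_\alpha$ is a summand of $N_{\alpha'}$. This contradicts the choice of $D$.
\end{proof}

\begin{cor}
For every group $G$ and every field $\kk$, $\injdim\kk G=\Ggld\kk G$. A countably flat Hopf algebra that is self-injective on one side is finite dimensional.
\end{cor}
\begin{proof}
Group algebras are pointed. In the self-injective case $\spli H=0$, so $H$ has a nonzero integral by \eqref{spli}, and \cite{Sw} applies.
\end{proof}

\section{Invariance under monoidal Morita--Takeuchi equivalence}

Let $B$ be an $L$-$H$-biGalois object. We identify $L$ with $(B\otimes B^{op})^{coH}$, whose structure maps are given by formulas in $\rho$ and $\kappa$; see \cite{Sch} or \cite[\S4]{Zh}. An antipode is bijective exactly when all finite dimensional comodules have duals on both sides, so bijectivity passes from $H$ to $L$. Countable dimension passes from $H$ to $B$, and hence to $L$, because
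\begin{equation}\label{span}
1\otimes b=\sum b_0\kappa^1(b_1)\otimes\kappa^2(b_1)\qquad(b\in B).
\end{equation}

\subsection{The injective dimension is preserved}

\begin{lem}\label{flatinv}
If $H$ is countably flat with bijective antipode, then so is $L$.
\end{lem}
\begin{proof}
Taking unions of countable chains, we see that $H$ is the directed union of its flat Hopf subalgebras $K$ of countable dimension with $S(K)=K$. For such a $K$, put $B_K=\rho^{-1}(B\otimes K)$. By \eqref{k2} and \eqref{k3}, $\kappa(K)\subseteq B_K\otimes B_K$. So $B_K$ is a $K$-Galois object, of countable dimension by \eqref{span}. The Hopf algebra attached to $B_K$ is $K'=L\cap(B_K\otimes B_K)$. It is a Hopf subalgebra of $L$ of countable dimension with bijective antipode, and $L$ is the directed union of the $K'$.

The functor $B\otimes-$ from right $K$-modules to right $B_K$-modules sends $K$ to the free module $B\otimes K\cong B\otimes B_K$. So it preserves flatness. Hence $B\otimes H\cong B\otimes B$, and therefore $B$, is right flat over $B_K$. The same argument for $B^{op}$ gives left flatness.

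Thus $B\otimes B$ is a flat $B_K$-bimodule. By the proof of Lemma \ref{transfer}, it is a flat left $K'$-module and a nonzero free left $L$-module. So $L$ is left flat over $K'$, and the antipode gives right flatness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
In each case both $H$ and $L$ are countably flat, by Proposition \ref{cflat}, by \eqref{span}, or by Lemma \ref{flatinv}. Theorem \ref{main} and Proposition \ref{basic}(1) give, on either side,
\[\injdim H=\spli H=\spli L=\injdim L.\qedhere\]
\end{proof}

\subsection{The AS Gorenstein property is preserved}

\begin{proof}[Proof of Theorem \ref{D}]
Type $\FP$ passes from $H$ to $L$ by \cite[Theorem 4.6]{Zh}. The algebra $B$ is a right Galois object for both $H$ and $L^{cop}$. So \cite[Lemma 4.8]{Zh} gives isomorphisms of right $B$-modules
\[B\otimes\Ext^i_{H^{op}}(\kk,H)\cong\Ext^i_{B^e}(B,B^e)\cong B\otimes\Ext^i_{L^{op}}(\kk,L),\]
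where $B^e=B\otimes B^{op}$. Hence $\Ext^i_{L^{op}}(\kk,L)=0$ for $i\ne d$. For $i=d$ it is nonzero and finite dimensional, since a finitely generated free module has no infinite basis. Theorem \ref{criterion} shows that $L$ is AS Gorenstein of dimension $d$.
\end{proof}

\begin{ex}
Let $H_0$ and $L_0$ be the equivalent pointed Hopf algebras of \cite[Example 4.11]{Zh}, of global dimensions $1$ and $\infty$. For any group $G$, the Hopf algebras $H_0\otimes\kk G$ and $L_0\otimes\kk G$ are pointed and monoidally Morita--Takeuchi equivalent. By Theorem \ref{C} they have the same injective dimension. If $G$ is not finitely generated, they are neither noetherian nor of type $\FP$, so the invariance theorems for injective dimension in \cite{Zh} and \cite{RZ} do not apply.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Ba} D. Ballas, \emph{On certain homological finiteness conditions}, available at repository-edulll.ekt.gr.

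\bibitem{Bi} J. Bichon, \emph{Monoidal invariance of the cohomological dimension of Hopf algebras: the finite case}, arXiv:2602.12731.

\bibitem{Br} K. A. Brown, \emph{Report on AS-Gorenstein Hopf algebras}, arXiv:2605.00774.

\bibitem{BZ} K. A. Brown and J. J. Zhang, \emph{Dualising complexes and twisted Hochschild (co)homology for noetherian Hopf algebras}, J. Algebra 320 (2008).

\bibitem{CDX} K. F. Chao, X. Dai and F. Xu, \emph{Bijectivity of the antipode and Gorenstein properties of noetherian braided Hopf algebras}, arXiv:2612.12991.

\bibitem{Ch} A. Chirvasitu, \emph{Cosemisimple Hopf algebras are faithfully flat over Hopf subalgebras}, Algebra Number Theory 8 (2014).

\bibitem{Ek} P. C. Eklof, \emph{Shelah's singular compactness theorem}, Publ. Mat. 52 (2008).

\bibitem{EM} P. C. Eklof and A. H. Mekler, \emph{Almost free modules}, revised edition, North-Holland, 2002.

\bibitem{Em1} I. Emmanouil, \emph{On certain cohomological invariants of groups}, Adv. Math. 225 (2010).

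\bibitem{Em2} I. Emmanouil, \emph{On the finiteness of Gorenstein homological dimensions}, J. Algebra 372 (2012).

\bibitem{Fa} F. T. Farrell, \emph{Poincar\'e duality and groups of type (FP)}, Comment. Math. Helv. 50 (1975).

\bibitem{GG} T. V. Gedrich and K. W. Gruenberg, \emph{Complete cohomological functors on groups}, Topology Appl. 25 (1987).

\bibitem{Je} C. U. Jensen, \emph{On the vanishing of $\varprojlim^{(i)}$}, J. Algebra 15 (1970).

\bibitem{LM} P. Le Meur, \emph{Smash products of Calabi--Yau algebras by Hopf algebras}, arXiv:1512.01045.

\bibitem{MW} A. Masuoka and D. Wigner, \emph{Faithful flatness of Hopf algebras}, J. Algebra 170 (1994).

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Amer. Math. Soc., 2001.

\bibitem{Mo} S. Montgomery, \emph{Hopf algebras and their actions on rings}, Amer. Math. Soc., 1993.

\bibitem{Ra} D. E. Radford, \emph{Pointed Hopf algebras are free over Hopf subalgebras}, J. Algebra 45 (1977).

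\bibitem{RZ} W. Ren and R. Zhu, \emph{Gorenstein homological invariants and monoidal model categories of Hopf algebras}, arXiv:2601.20249.

\bibitem{Sch} P. Schauenburg, \emph{Hopf bi-Galois extensions}, Comm. Algebra 24 (1996).

\bibitem{Sci} A. Sciandra, \emph{A noetherian Hopf algebra has bijective antipode}, arXiv:2610.15473.

\bibitem{Sk} S. Skryabin, \emph{Failure of flatness over finite-dimensional Hopf subalgebras}, arXiv:2506.16292.

\bibitem{Sw} M. E. Sweedler, \emph{Integrals for Hopf algebras}, Ann. of Math. 89 (1969).

\bibitem{Ta} M. Takeuchi, \emph{A correspondence between Hopf ideals and sub-Hopf algebras}, Manuscripta Math. 7 (1972).

\bibitem{WZ} Q.-S. Wu and J. J. Zhang, \emph{Noetherian PI Hopf algebras are Gorenstein}, Trans. Amer. Math. Soc. 355 (2003).

\bibitem{Zh} R. Zhu, \emph{Artin-Schelter Gorenstein property of Hopf Galois extensions}, arXiv:2501.02828.

\end{thebibliography}

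\end{document}
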